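\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{Verma Modules for Truncated Current Lie Algebras\\ with an Arbitrary Order on the Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{propn}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
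\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gh}{\hat{\g}}
\newcommand{\hh}{\hat{\h}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\form}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a Lie algebra with a root space decomposition over a field $\K$ of characteristic zero, and let $\gh=\g\otimes\K[t]/(t^{N+1})$ with $N\geqslant1$. Every total order on the root lattice defines Verma modules for $\gh$, whose weight spaces are usually infinite-dimensional. We give a necessary and sufficient condition for their reducibility, with no further assumption on $\g$ or on the order. It contains Wilson's criterion for triangular decompositions. We make the condition explicit for all Lie algebras with a non-degenerate invariant form, and express it through the root system alone for symmetrizable Kac--Moody algebras. In particular, we settle the case of imaginary Verma modules, which Wilson left open.
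\end{abstract}

\section{Overview}
Fix a field $\K$ of characteristic zero and an integer $N\geqslant1$. To a Lie algebra $\g$ over $\K$ one attaches the \textit{truncated current Lie algebra}
$$\gh=\g\otimes\K[t]/(t^{N+1}),\qquad [x\otimes t^i,y\otimes t^j]=[x,y]\otimes t^{i+j}.$$
Suppose that $\g=\h\oplus\bigoplus_{\alpha\in\Delta}\g^\alpha$ is a root space decomposition. A total order on the group generated by $\Delta$ splits $\g$ as $\g_-\oplus\h\oplus\g_+$, and so defines a Verma module $\M(\Lambda)$ over $\gh$ for each $\Lambda\in\hh^*$. Let $\lambda\in\g^*$ be the functional that vanishes on the root spaces and satisfies $\lambda(h)=\Lambda(h\otimes t^N)$ for $h\in\h$.

Following Wilson \cite{Wilson}, call $\g$ \textit{non-degenerately paired} if, for each root $\alpha$, the bracket $\g^\alpha\times\g^{-\alpha}\to\h$ is a non-degenerate bilinear form times a non-zero element $\bh(\alpha)\in\h$. We then call $\alpha$ \textit{singular} if $\lambda(\bh(\alpha))=0$, and \textit{regular} otherwise. The main theorem of \cite{Wilson} says that, for such $\g$, the module $\M(\Lambda)$ is reducible exactly when some root is singular. It assumes that the root spaces are finite-dimensional and that the positive roots generate a free commutative semigroup of finite rank. These assumptions make the weight spaces of $\M(\Lambda)$ finite-dimensional, so that Shapovalov determinants exist. They exclude already the imaginary partition of the roots of affine $\mathrm{sl}(2)$, and \cite[Appendix B]{Wilson} explains why the method gives no criterion there.

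Our main result needs none of these assumptions.

\begin{theoremnonum}
Let the order be arbitrary.
\begin{enumerate}
\item For any $\g$, the module $\M(\Lambda)$ is reducible if and only if the functions
$$f_y:\g_+\to\K,\qquad f_y(x)=\sum_{n\geqslant0}\frac{1}{n!}\,\lambda\bigl((\ad x)^ny\bigr),$$
where $y$ runs through a basis of $\g_-$, are algebraically dependent. (Each sum is finite.)
\item Suppose that $\g$ has a non-degenerate invariant symmetric bilinear form. Then $\M(\Lambda)$ is reducible if and only if there are a singular root $\alpha>0$ and a non-zero $y\in\g^{-\alpha}$ such that the $\g_+$-submodule of $\g/(\h\oplus\g_+)$ generated by $y$ is finite-dimensional or has only singular weights.
\item Suppose that $\g$ is a symmetrizable Kac--Moody algebra. Then $\M(\Lambda)$ is reducible if and only if some singular root $\alpha>0$ is a sum of two regular positive roots in only finitely many ways (possibly none).
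\end{enumerate}
\end{theoremnonum}

The three parts are Theorems \ref{General}, \ref{Invariant} and \ref{KM}. By part 1, reducibility always depends on $\lambda$ alone. Wilson's theorem is recovered in Theorem \ref{TwoCases}. Its literal statement is false for general orders: an imaginary Verma module over a truncated current affine algebra, with central element $c$, is irreducible if and only if $\Lambda(c\otimes t^N)\ne0$, whether or not real roots are singular (Corollary \ref{Affine}).

One would like to have part 2 for every non-degenerately paired Lie algebra. Appendix \ref{Counter} shows that this is false, even with an anti-involution and two-dimensional root spaces. For algebras not covered by Sections \ref{RadicalSection} and \ref{InvariantSection}, part 1 is the only necessary and sufficient condition that we prove.

Since \cite{Wilson}, the theory has been developed mainly for finite-dimensional reductive $\g$. Chaffe \cite{Chaffe} and Chaffe and Topley \cite{CT} computed the composition multiplicities of Verma modules, and Chen, Huang and Zhou \cite{CHZ} extended the reducibility criterion to parabolically induced modules. Savage \cite{Savage} studied the Virasoro algebra with general coefficient rings. These papers induce from subalgebras containing a standard Borel subalgebra.

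Other orders have a long history when $N=0$. For affine algebras they were introduced by Jakobsen and Kac \cite{JK} and by Futorny. Futorny \cite{Futorny} proved that an imaginary Verma module is irreducible exactly when its level is non-zero; see \cite{Cox,FK} for other partitions. Ordered generalized Virasoro algebras are treated in \cite{HWZ}, their extensions of Heisenberg--Virasoro type in \cite{Xu}, and root-reductive algebras in \cite{Nampaisarn}. Each of these works concerns a specific family of algebras.

Part 1 says that the orbit of $\lambda$ under $\exp\g_+$ is Zariski dense in $\lambda+(\h\oplus\g_+)^\perp$. It is thus a relative of Pukanszky's condition from the orbit method. Its proof keeps Wilson's idea of playing degree $d$ in $t$ against degree $N-d$, but uses the Jacobian criterion in place of determinants. Part 2 rests on a nilpotency lemma. There we write brackets as combinations of conjugates of nilpotent elements, a device used by Kac \cite{KacGroups}. Part 3 uses a theorem of Marquis \cite{Marquis}.

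\section{Lie Algebras with Ordered Decompositions}\label{OrderedSection}
An \textit{ordered decomposition} of $\g$ consists of the following data:
\begin{enumerate}
\item abelian subalgebras $\h_0\subset\h$ such that $\g=\h\oplus\bigoplus_{\alpha\in\Delta}\g^\alpha$ is a weight module for $\h_0$, with zero weight space $\h$ and set of non-zero weights $\Delta$;
\item a total order, compatible with addition, on the subgroup $\Q\subset\h_0^*$ generated by $\Delta$.
\end{enumerate}
In the Overview $\h_0=\h$. There is no restriction on the rank of $\Q$ or on the dimensions of the $\g^\alpha$, and no anti-involution is required. Put
$$\g_\pm=\bigoplus_{\pm\alpha>0}\g^\alpha,\qquad \fb=\h\oplus\g_+ .$$
A \textit{root vector} is a non-zero element of some $\g^\alpha$, $\alpha\in\Delta$. The word \textit{graded} refers to the grading by weights, and $\N=\{0,1,2,\dots\}$.

\begin{lemma}\label{Dickson}
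Let $\beta_1,\dots,\beta_m\in\Q$ be positive and let $\gamma\in\Q$. Only finitely many $a\in\N^m$ satisfy $\sum a_i\beta_i=\gamma$.
\end{lemma}
\begin{proof}
Distinct solutions are incomparable in the componentwise order. By Dickson's lemma, $\N^m$ has no infinite antichain.
\end{proof}

We say that $\g$ \textit{has an invariant form} if $\h_0=\h$ and $\g$ carries a non-degenerate invariant symmetric bilinear form $\form\cdot\cdot$. Such a form is non-degenerate on $\h$ and on each $\g^\alpha\times\g^{-\alpha}$, and $\form{\g_+}{\fb}=0$. For $x\in\g^\alpha$, $y\in\g^{-\alpha}$ and $h\in\h$ we have $\form{[x,y]}{h}=\alpha(h)\form xy$. Hence there is a unique map $\bh:\Q\to\h$ with $\form{\bh(\gamma)}{h}=\gamma(h)$. It is additive, and
\begin{equation}\label{Pairing}
[x,y]=\form xy\,\bh(\alpha),\qquad x\in\g^\alpha,\ y\in\g^{-\alpha}.
\end{equation}
In particular $\g$ is non-degenerately paired.

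\begin{example}\label{Pointed}
Suppose that $\Delta=\Delta_+\sqcup-\Delta_+$ and that no non-empty sum of elements of $\Delta_+$ is zero. By Zorn's lemma, $\Delta_+$ lies in a subsemigroup $P\subset\Q$ that is maximal subject to $0\notin P$. If $\gamma\ne0$ and $\pm\gamma\notin P$, then maximality gives $-m\gamma,\,n\gamma\in P$ for some integers $m,n>0$, whence $0\in P$. So $P$ is the positive cone of a total order. In particular, the triangular decompositions of \cite{Wilson} are ordered decompositions.
\end{example}

\begin{example}
A symmetrizable Kac--Moody algebra has an invariant form \cite[Theorem 2.2]{Kac}, and we may choose any order on its root lattice. Although we shall not need this, Douglas \cite{Douglas} has shown that a closed set of roots contains every root that is a finite sum of its elements. Hence every closed set $\Delta_+$ with $\Delta=\Delta_+\sqcup-\Delta_+$ is covered by Example \ref{Pointed}.
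\end{example}

\begin{example}\label{Imaginary}
Let $\g$ be affine, with basic imaginary root $\delta$. Order $\Q/\Z\delta$ in any way, and declare $\gamma>0$ if the class of $\gamma$ is positive or $\gamma\in\Z_{>0}\delta$. We call this an \textit{imaginary order}. For affine $\mathrm{sl}(2)$ it gives the partition of \cite[Appendix B]{Wilson}.
\end{example}

\begin{example}\label{glExample}
Let $\Omega$ be a totally ordered set, and let $\mathrm{gl}(\Omega)$ be the span of the matrix units $E_{ij}$, $i,j\in\Omega$. Let $\h_0=\h$ be the diagonal subalgebra and let $\g_+$ be spanned by the $E_{ij}$ with $i<j$. This is an ordered decomposition by Example \ref{Pointed}, and the trace form is an invariant form.
\end{example}

\begin{example}\label{VirExample}
Let $\Gamma\ne0$ be an additive subgroup of $\K$. The \textit{generalized Virasoro algebra} has basis $\{L_m\mid m\in\Gamma\}\cup\{c\}$, with $c$ central and
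$$[L_m,L_n]=(m-n)L_{m+n}+\delta_{m,-n}\tfrac{m^3-m}{12}\,c.$$
Take $\h_0=\h=\K L_0\oplus\K c$, and identify $\Q$ with $\Gamma$ so that $L_m$ has weight $m$. Any total order on $\Gamma$ compatible with addition gives an ordered decomposition. It is non-degenerately paired, with $\bh(m)=2mL_0+\frac{m^3-m}{12}c$.
\end{example}

\section{Highest-Weight Theory for Ordered Decompositions}
From now on $\g$ has an ordered decomposition and $\Lambda\in\hh^*$ is fixed. The functional $\lambda\in\g^*$ is as in the Overview.

\subsection{Verma modules}
Extend $\Lambda$ by zero on $\gh_+$ to a character of $\hat\fb$, afforded by a line $\K v$. The \textit{Verma module} is
$$\M(\Lambda)=\U(\gh)\otimes_{\U(\hat\fb)}\K v .$$
By the Poincar\'e--Birkhoff--Witt (PBW) theorem it is free over $\U(\gh_-)$ with generator $v$.

Let $V$ be the $\fb$-module $\g/\fb$. We identify $V$ with $\g_-$, so that $b\cdot y$ is the component of $[b,y]$ in $\g_-$. Let $R$ be the quotient of $\Sy(\g)$ by the ideal generated by all $b-\lambda(b)$, $b\in\fb$, and write $\bar z$ for the image of $z\in\g$. Thus $R=\Sy(V)$. Since $\lambda([\fb,\fb])=0$, the adjoint action descends to a representation $b\mapsto D_b$ of $\fb$ by derivations of $R$:
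$$D_by=\overline{[b,y]}=b\cdot y+\lambda([b,y]),\qquad y\in V.$$
We write $D_u$ also for $u\in\U(\fb)$. The weights of $R$ are $\leqslant0$, and its zero weight space is $\K$.

The ideal $\g\otimes t^N$ of $\gh$ is abelian. Letting $\bar z$ act as $z\otimes t^N$ identifies $R$ with the subspace $Rv=\U(\g\otimes t^N)v$ of $\M(\Lambda)$. For $b\in\fb$, $P\in R$ and $j\geqslant1$,
\begin{equation}\label{Action}
(b\otimes1)Pv=\bigl(D_bP+\Lambda(b\otimes1)P\bigr)v,\qquad (b\otimes t^j)Pv=\Lambda(b\otimes t^j)Pv .
\end{equation}

\subsection{The ideal of relations}
For $P\in R$, let $\eps(P)\in\K$ be the constant term and $\ell(P)\in V$ the linear term. Then
\begin{equation}\label{FirstOrder}
\eps(D_bP)=\lambda([b,\ell(P)]),\qquad b\in\fb .
\end{equation}
Define
$$I=\{P\in R\mid \eps(D_uP)=0\text{ for all }u\in\U(\g_+)\}.$$
For a finite sequence $\bx=(x_1,\dots,x_m)$ of root vectors in $\g_+$, put
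$$\phi_\bx(P)=\eps\bigl(e^{s_1D_{x_1}}\cdots e^{s_mD_{x_m}}P\bigr).$$
By Lemma \ref{Dickson} this power series is a polynomial. So $\phi_\bx:R\to\K[s_1,\dots,s_m]$ is an algebra homomorphism, and $I=\bigcap_\bx\ker\phi_\bx$.

\begin{lemma}\label{Ideal}
\begin{enumerate}
\item $I$ is a graded, $\fb$-stable ideal contained in $\ker\eps$. It contains every $\g_+$-stable subspace of $\ker\eps$, and every proper $\fb$-stable ideal.
\item $I$ is prime. If $Y\subset V$ is finite-dimensional, then $I\cap\Sy(Y)=\ker\phi_\bx\cap\Sy(Y)$ for some $\bx$.
\item $I$ is the kernel of the homomorphism from $R$ to functions on $\g_+$ that sends $y\in V$ to $f_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Part 1.} If $u$ has weight $\gamma$, then $\eps(D_uP)$ depends only on the component of $P$ of weight $-\gamma$. So $I$ is graded. By definition it is the largest $\g_+$-stable subspace of $\ker\eps$. For $h\in\h$ we have $[h,\U(\g_+)]\subset\U(\g_+)$, and $\eps D_h=0$ by (\ref{FirstOrder}); hence $I$ is $\h$-stable. A proper $\fb$-stable ideal is graded and meets $\K$ trivially. It therefore lies in $\ker\eps$, and so in $I$.

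\textbf{Part 2.} The ideals $\ker\phi_\bx$ are prime, and the kernel for the concatenation of two sequences lies in the kernels for both. Their intersection $I$ is therefore prime. Prime ideals of $\Sy(Y)$ satisfy the descending chain condition. So the directed family $\ker\phi_\bx\cap\Sy(Y)$ has a least member.

\textbf{Part 3.} Let $x\in\g_+$. It has finitely many graded components, so $\sum_n\eps(D_x^nP)/n!$ is a finite sum by Lemma \ref{Dickson}. This defines a homomorphism $R\to\K$ that sends $y$ to $f_y(x)$. Rescaling $x$ shows that $P$ is killed by all these homomorphisms if and only if $\eps(D_x^nP)=0$ for all $x$ and $n$. In characteristic zero the powers $x^n$ span $\U(\g_+)$, so this means $P\in I$.
\end{proof}

\section{The General Criterion}
The next lemma takes the place of the non-vanishing of a determinant.

\begin{lemma}\label{Jacobian}
Suppose that $I=0$. Let $y_1,\dots,y_n\in V$ be linearly independent, and let $c_1,\dots,c_n\in R$ satisfy $\sum_ic_iD_xy_i=0$ for all $x\in\g_+$. Then every $c_i$ is zero.
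\end{lemma}
\begin{proof}
After adding further $y_i$ with $c_i=0$, we may assume that all $c_i$ lie in $\K[y_1,\dots,y_n]$. By Lemma \ref{Ideal}, some $\phi=\phi_\bx$ is injective on this ring. Let $G=e^{s_1D_{x_1}}\cdots e^{s_mD_{x_m}}$, an automorphism of $R[[s_1,\dots,s_m]]$. Then $\partial G/\partial s_j=GD_{z_j}$, where
$$z_j=e^{-s_m\ad x_m}\cdots e^{-s_{j+1}\ad x_{j+1}}x_j\ \in\ \g_+[[s_1,\dots,s_m]].$$
Hence, for every $j$,
$$\sum_i\phi(c_i)\,\frac{\partial\phi(y_i)}{\partial s_j}=\eps G\Bigl(\sum_ic_iD_{z_j}y_i\Bigr)=0 .$$
The polynomials $\phi(y_i)$ are algebraically independent and $\K$ has characteristic zero, so their Jacobian matrix has rank $n$. Thus $\phi(c_i)=0$, and so $c_i=0$.
\end{proof}

\begin{theorem}\label{General}
$\M(\Lambda)$ is reducible if and only if $I\ne0$, that is, if and only if the functions $f_y$, for $y$ in a basis of $\g_-$, are algebraically dependent.
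\end{theorem}
\begin{proof}
The last two conditions agree by Lemma \ref{Ideal}. Suppose that $I\ne0$. By (\ref{Action}), $Iv$ is stable under $\hat\fb$, so $\U(\gh_-)Iv$ is a non-zero submodule. Its weights are strictly lower than that of $v$, so it is proper.

Now suppose that $I=0$. For $z\in\g$ write $z^{(d)}=z\otimes t^{N-d}$ if $0\leqslant d\leqslant N$, and $z^{(d)}=0$ if $d<0$. Then
$$[z^{(d)},w^{(e)}]=[z,w]^{(d+e-N)} .$$
Let $F_p\subset\M(\Lambda)$ be spanned by the vectors $z_1^{(d_1)}\cdots z_r^{(d_r)}v$ with $z_i\in\g$ and $\sum d_i\leqslant p$. Since $N\geqslant1$, permuting the factors changes such a vector by an element of $F_{p-1}$. Fix a basis $(y_i)$ of $V$. By the PBW theorem $F_0=Rv$, and $\bigoplus_pF_p/F_{p-1}$ is the polynomial ring over $R$ in the variables $y_i^{(d)}$, $1\leqslant d\leqslant N$. On this ring $z^{(0)}$ acts as multiplication by $\bar z$, for every $z\in\g$.

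Let $x\in\g_+$ and $1\leqslant j\leqslant N$. The element $x\otimes t^j$ kills $v$, and $[x\otimes t^j,z^{(d)}]=[x,z]^{(d-j)}$. So it maps $F_p$ into $F_{p-j}$.

Let $M'$ be a non-zero submodule. Choose $p$ minimal such that $M'\cap F_p$ contains some $w\ne0$, and assume that $p>0$. Let $\sigma\ne0$ be the class of $w$ in $F_p/F_{p-1}$, and let $j\geqslant1$ be maximal such that some $y_i^{(j)}$ occurs in $\sigma$. By minimality of $p$, we have $(x\otimes t^j)w=0$ for all $x\in\g_+$. Now $x\otimes t^j$ commutes with $y_i^{(d)}$ for $d<j$, so taking classes in $F_{p-j}/F_{p-j-1}$ gives
$$\sum_i\frac{\partial\sigma}{\partial y_i^{(j)}}\,D_xy_i=0,\qquad x\in\g_+ .$$
Apply Lemma \ref{Jacobian} to the coefficient of each monomial in the variables $y_i^{(d)}$, $d\geqslant1$. It follows that all $\partial\sigma/\partial y_i^{(j)}$ vanish, contrary to the choice of $j$.

Hence $p=0$, and $\{P\in R\mid Pv\in M'\}$ is a non-zero ideal. It is $\fb$-stable by (\ref{Action}). As $I=0$, Lemma \ref{Ideal} shows that it is all of $R$. Thus $v\in M'$ and $M'=\M(\Lambda)$.
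\end{proof}

\section{The Radical of the Pairing}\label{RadicalSection}
Consider the graded subspace
$$V_0=\{y\in V\mid\lambda([\g_+,y])=0\}.$$
If $\g$ is non-degenerately paired, $V_0$ is the sum of the $\g^{-\alpha}$ over the singular roots $\alpha>0$. We compare reducibility with the following finiteness condition.
\begin{quote}
(F) \ There is a non-zero weight vector $y\in V_0$ such that the image of $\U(\g_+)\cdot y$ in $V/V_0$ is finite-dimensional.
\end{quote}

\begin{propn}\label{Sufficient}
If (F) holds, then $\M(\Lambda)$ is reducible.
\end{propn}
\begin{proof}
Let $W=\U(\g_+)\cdot y$ and $r=\dim W/(W\cap V_0)$, so that $r<\dim W$. The graded subspace $\fk=\{x\in\g_+\mid\lambda([x,W])=0\}$ has codimension $r$ in $\g_+$. Let $\bx=(x_1,\dots,x_r)$ be root vectors spanning a complement. By the PBW theorem, $\U(\g_+)$ is spanned by $\fk\U(\g_+)$ and the monomials $x_1^{a_1}\cdots x_r^{a_r}$. The ring $\Sy(W)$ is $\g_+$-stable, and by (\ref{FirstOrder}) $\eps D_x$ vanishes on it for $x\in\fk$. So $I$ contains the kernel of $\phi_\bx:\Sy(W)\to\K[s_1,\dots,s_r]$. This kernel is non-zero because $\dim W>r$.
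\end{proof}

For $\theta\in V^*$, let $\partial_\theta$ be the derivation of $R$ with $\partial_\theta y=\theta(y)$ for $y\in V$. Evaluating on $V$ shows that
\begin{equation}\label{Commute}
[D_b,\partial_\theta]=\partial_{b\cdot\theta},\qquad b\in\fb,
\end{equation}
where $b\cdot\theta$ refers to the dual module. Also, $D_x$ is the sum of a degree-preserving derivation and $\partial_{\lambda_x}$, where $\lambda_x(y)=\lambda([x,y])$.

\begin{lemma}\label{Linear}
We have $\ell(I)\subset V_0$. If $W\subset V$ is a $\fb$-submodule with $I\cap\Sy(W)\ne0$, then $I\cap\Sy(W)$ contains a weight vector $P$ with $\ell(P)\ne0$.
\end{lemma}
\begin{proof}
The first claim follows from (\ref{FirstOrder}). Let $I'=I\cap\Sy(W)$, which is graded and $\g_+$-stable, and assume that $\ell(I')=0$. Then $\sum_\theta\partial_\theta I'$ lies in $\ker\eps$. It is $\g_+$-stable by (\ref{Commute}), and so lies in $I'$. A non-zero element of $I'$ of least degree is then a constant, which contradicts $I\subset\ker\eps$.
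\end{proof}

\begin{theorem}\label{TwoCases}
\begin{enumerate}
\item If $V$ is a sum of finite-dimensional $\g_+$-modules, then $\M(\Lambda)$ is reducible if and only if $V_0\ne0$.
\item If $V_0$ is finite-dimensional, then $\M(\Lambda)$ is reducible if and only if (F) holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Both conditions are sufficient by Proposition \ref{Sufficient}. Suppose that $\M(\Lambda)$ is reducible, so that $I\ne0$. Lemma \ref{Linear} with $W=V$ gives $V_0\ne0$, which proves part 1.

Let $\dim V_0<\infty$ and write $V=V_0\oplus V_1$. We claim that $I\cap\Sy(V_1)=0$. Suppose that $P\ne0$ lies in this intersection, and let $P_j$, of degree $j$, be its non-zero component of lowest degree. Then $0=\eps(D_x^jP)=j!\,P_j(\lambda_x)$ for all $x\in\g_+$. Every functional on a finite-dimensional subspace of $V_1$ is the restriction of some $\lambda_x$. So $P_j=0$, a contradiction.

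It follows that, for finite-dimensional $Y\subset V$, the prime ideal $I\cap\Sy(Y)$ has height at most $\dim V_0$. Choose $Y$ to maximize this height. If $Y'\supset Y$ is finite-dimensional, then $I\cap\Sy(Y)$ generates a prime ideal of $\Sy(Y')$ of the same height, which must therefore equal $I\cap\Sy(Y')$. Thus $I\cap\Sy(Y)$ generates $I$.

Consequently the subspace $\Theta=\{\theta\in V^*\mid\partial_\theta I\subset I\}$ contains $Y^\perp$, and so $\Theta=W^\perp$ for some $W\subset Y$. By (\ref{Commute}), $\Theta$ is $\fb$-stable, and hence so is $W$. A non-zero element of $I$ of least degree is killed by $\partial_\theta$ for all $\theta\in\Theta$, so it lies in $\Sy(W)$. By Lemma \ref{Linear}, the finite-dimensional module $W$ contains a non-zero weight vector of $V_0$. This gives (F).
\end{proof}

Under the axioms of \cite{Wilson}, only finitely many negative roots are obtained from a given one by adding positive roots, and root spaces are finite-dimensional. So part 1 applies. It yields Wilson's theorem, and it does not require $\g$ to be non-degenerately paired.

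\section{Lie Algebras with an Invariant Form}\label{InvariantSection}
Throughout this section $\g$ has an invariant form. The map
$$\kappa:\Q\to\K,\qquad\kappa(\gamma)=\lambda(\bh(\gamma)),$$
is additive. Call $\gamma\in\Q$ singular if $\kappa(\gamma)=0$, and regular otherwise. By (\ref{Pairing}),
\begin{equation}\label{Kappa}
\lambda([x,z])=\kappa(\beta)\form xz,\qquad x\in\g^\beta,\ z\in\g .
\end{equation}
For a $\Q$-graded Lie algebra $\fk$, let $\fk^\reg$ be the sum of its components of regular weight. The components of singular weight normalize $\fk^\reg$, and $[\fk^\reg,\fk]\subset\fk^\reg+[\fk^\reg,\fk^\reg]$. Therefore
\begin{equation}\label{RegIdeal}
\fk^\reg+[\fk^\reg,\fk^\reg]\ \text{ is an ideal of }\fk .
\end{equation}
The aim of the section is the following result. Put $\fm=\g_+^\reg$.

\begin{theorem}\label{Invariant}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\M(\Lambda)$ is reducible.
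\item[(b)] There is a non-zero weight vector $y\in V_0$ such that $\fm\cdot y$ is finite-dimensional and, for every root vector $x\in\fm$, some power of $x$ kills $y$ in $V$.
\item[(c)] There is a non-zero weight vector $y\in V_0$ such that $\U(\g_+)\cdot y$ is finite-dimensional or is contained in $V_0$.
\item[(d)] Condition (F) holds.
\end{enumerate}
\end{theorem}

\subsection{A nilpotency lemma}
Call a subspace $E$ of an associative algebra $A$ \textit{nilpotent} if $E^n=0$ for some $n$, the products being taken in $A$. If $x\in A$ is nilpotent, then $e^{sx}ze^{-sx}=e^{s\ad x}z$ is a polynomial in $s$ whose degree is bounded by some $q$ independent of $z$. By interpolation, every subspace $E$ satisfies
\begin{equation}\label{Conjugates}
E+[x,E]\ \subset\ \sum_{s=0}^{q}e^{sx}Ee^{-sx}.
\end{equation}

\begin{lemma}\label{Nilpotent}
Let $A$ be a $\Q$-graded associative algebra with $1$, generated by a graded Lie subalgebra $\fa$ whose weights are positive. Suppose that
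\begin{enumerate}
\item $\kappa$ takes finitely many values on the weights of $A$;
\item $\fa=\fa^\reg+[\fa^\reg,\fa^\reg]$;
\item $\fa^\reg$ has a nilpotent graded subspace $E_0$ of finite codimension $r$.
\end{enumerate}
Then $\fa$ is a nilpotent subspace of $A$.
\end{lemma}
\begin{proof}
The subspace $E=E_0+[E_0,E_0]$ is nilpotent. This settles the case $r=0$, and we proceed by induction on $r$. Let $x_1,\dots,x_r$ be weight vectors spanning a complement $X$ to $E_0$ in $\fa^\reg$, and let $\beta$ be the largest of their weights. Each $x_i$ is nilpotent by hypothesis 1, and
\begin{equation}\label{Span}
\fa=E+X+[X,X]+[X,E_0].
\end{equation}
A subscript such as ${>}\gamma$ will denote the sum of the components with the indicated weights.

\textbf{Step 1.} \textit{For some $K$, the algebra $A$ is spanned by products of at most $K$ elements of $\fa$.}
Conjugation by $e^{sx_i}$ preserves $\fa$. So, by (\ref{Conjugates}) and (\ref{Span}), $\fa$ is a finite sum of nilpotent subspaces, namely conjugates of $E$ and of the lines $\K x_j$. Filter $A$ by the length of products of elements of $\fa$. The associated graded algebra is commutative and is generated by the images of these subspaces. It therefore vanishes in large degrees.

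\textbf{Step 2.} \textit{The subspace $\fa_{>2\beta}$ is nilpotent.}
Let $\fk=\fa_{>\beta}$, an ideal of $\fa$, and let $A'$ be the subalgebra with $1$ that it generates. By the choice of $\beta$, we have $\fk^\reg\subset E_0$. So $\fj=\fk^\reg+[\fk^\reg,\fk^\reg]$ is nilpotent, and it is an ideal of $\fk$ by (\ref{RegIdeal}). Hence $A'\fj=\fj A'$ is a nilpotent ideal of $A'$. Conjugation by $e^{sx_i}$ is an automorphism of $A'$, and a finite sum of nilpotent ideals is nilpotent. By (\ref{Conjugates}), some nilpotent ideal $J$ of $A'$ contains $[X,\fk^\reg]$. Comparing weights in (\ref{Span}) gives
$$\fa_{>2\beta}\ \subset\ E_{>2\beta}+[X,\fk^\reg]\ \subset\ (E\cap A')+J .$$
Some power of the right-hand side lies in $J$, which proves the claim.

\textbf{Step 3.} Since $\fa_{>2\beta}$ is an ideal of $\fa$, Step 2 shows that $A\fa_{>2\beta}=\fa_{>2\beta}A$ is a nilpotent ideal of $A$. By Step 1 it contains $A_{>2K\beta}$, and so it contains $(A_{\geqslant\beta})^{2K+1}$. Thus $A_{\geqslant\beta}$ is a nilpotent ideal. The images of $\fa$ and $E_0$ in $A/A_{\geqslant\beta}$ satisfy the hypotheses with a smaller $r$, because some $x_i$ maps to zero. By induction a power of $\fa$ lies in $A_{\geqslant\beta}$, and the lemma follows.
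\end{proof}

\begin{propn}\label{ActsNilpotently}
Let $y$ be as in Theorem \ref{Invariant}(b), and let $\fa=\fm+[\fm,\fm]$. There is an $n$ such that every product of $n$ elements of $\fa$ kills $y$ in $V$.
\end{propn}
\begin{proof}
Let $\fl$ be the annihilator of $y$ in $\fa$. It is a graded subalgebra, and $\fm_0=\fl\cap\fm$ has finite codimension $r$ in $\fm$. Let $x_1,\dots,x_r$ be root vectors spanning a complement $X$. Then
\begin{equation}\label{SpanTwo}
\fa=\fl+X+[X,X]+[\fm_0,X].
\end{equation}
Let $L=\U(\fa)\cdot y$, and let $A$ be the image of $\U(\fa)$ in $\mathrm{End}\,L$. We check that Lemma \ref{Nilpotent} applies to the images of $\fa$ and $\fm_0$ in $A$. Hypothesis 2 is clear.

Let $L_i\subset L$ be spanned by the products of at most $i$ elements of $\fa$ applied to $y$, and put $C_i=L_i/L_{i-1}$. Then $C=\bigoplus_iC_i$ is a quotient of the algebra $\Sy(\fa/\fl)$. The subalgebra $\fl$ preserves each $L_i$, and acts on $C$ by the derivations induced from its adjoint action on $\fa/\fl$.

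The algebra $C$ is generated by elements of singular weight together with the classes of $x_1,\dots,x_r$. These classes are nilpotent by assumption. So $\kappa$ takes finitely many values on the weights of $C$, hence on those of $L$, and hence on those of $A$. This is hypothesis 1. In particular each $x_i$ is nilpotent in $A$.

Next we show that $C_i=0$ for large $i$. By (\ref{Conjugates}), $[x_i,x_j]$ acts on $L$ as a finite sum of elements of $\fa$ that act nilpotently. So its class in $C$ is nilpotent. Suppose that $\xi\in C$ satisfies $\xi^k=0$, and let $\partial$ be a derivation of $C$. Then
$$0=\partial^k(\xi^k)\equiv k!\,(\partial\xi)^k\pmod{\xi C},$$
so $(\partial\xi)^{k^2}=0$. Take for $\xi$ the class of $x_i$. Then all elements of the image of $[\fm_0,x_i]$ in $C$ have vanishing $k^2$-th power, and by polarization this image is a nilpotent subspace. By (\ref{SpanTwo}), $C_1$ is a finite sum of nilpotent subspaces. As $C$ is commutative, $C_i=0$ for large $i$.

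Finally, let $w\in\fa/\fl$ be a weight vector, and let $z_1,\dots,z_p\in\fm_0$ be root vectors with $z_p\cdots z_1w\ne0$. The $p+1$ vectors $z_j\cdots z_1w$, $0\leqslant j\leqslant p$, have strictly increasing weights, and no two consecutive weights are both singular. The components of $\fa/\fl$ of regular weight have total dimension $r$. Hence $p\leqslant2r$. It follows that products of $2ri+1$ elements of $\fm_0$ kill $C_i$. Since the filtration of $L$ is finite, the image of $\fm_0$ in $A$ is nilpotent. This is hypothesis 3.
\end{proof}

\subsection{Proof of Theorem \ref{Invariant}}
Clearly (c) implies (d), and (d) implies (a) by Proposition \ref{Sufficient}.

\medskip\noindent\textbf{(a) implies (b).}
By Theorem \ref{General} and Lemma \ref{Linear}, there is a weight vector $P\in I$ with $0\ne y=\ell(P)\in V_0$. Its weight is $-\alpha$ for a singular root $\alpha$. Write $P$ as a polynomial in linearly independent weight vectors $y_1,\dots,y_n\in V$, and let $Y$ be their span.

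For $x\in\g_+$, the vector $\ell(D_xP)$ lies in $V_0$ by Lemma \ref{Linear}. It equals $x\cdot y+\partial_{\lambda_x}P_2$, where $P_2$ is the quadratic term of $P$. So $\g_+\cdot y\subset V_0+Y$. The weights of $\fm\cdot y$ are regular, so $\fm\cdot y$ meets $V_0$ trivially. Hence $\dim\fm\cdot y\leqslant n$.

Let $x\in\fm$ be a root vector of weight $\beta$, and let $\phi=\phi_{(x)}:R\to\K[s]$. By (\ref{Kappa}) and invariance, $\lambda([x,[x,z]])=0$ for all $z\in\g$. Therefore $\phi(\bar z)=\lambda(z)+s\lambda([x,z])$. Consider the polynomial
$$w(s)=\sum_i\phi(\partial P/\partial y_i)\,y_i=\sum_{j\geqslant0}w_js^j\ \in\ V[s].$$
Here $w_0=y$, and $w_j$ has weight $-\alpha+j\beta$. For $x'\in\g_+$ we have $D_{x'}P\in I$, so
$$0=\phi(D_{x'}P)=\lambda([x',w(s)])+s\,\lambda([x,[x',w(s)]]).$$
Take the coefficient of $s^j$, $j\geqslant1$. By (\ref{Kappa}), invariance and $\kappa(\alpha-j\beta)=-j\kappa(\beta)$, this reads
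$$0=-j\kappa(\beta)\form{x'}{w_j}-\kappa(\beta)\form{x'}{[x,w_{j-1}]}.$$
Since $\kappa(\beta)\ne0$ and $x'\in\g_+$ is arbitrary, $jw_j=-x\cdot w_{j-1}$ in $V$. Thus $x^j\cdot y=(-1)^jj!\,w_j$, which is zero for large $j$.

\medskip\noindent\textbf{(b) implies (c).}
By (\ref{RegIdeal}), $\fa=\fm+[\fm,\fm]$ is an ideal of $\g_+$. So $W=\{w\in V\mid\form{\fa}{w}=0\}$ is a graded $\g_+$-submodule of $V$. It lies in $V_0$ because $\fm\subset\fa$. If $W\ne0$, then (c) holds. Assume that $W=0$.

Let $n$ be as in Proposition \ref{ActsNilpotently}. The multilinear function
$$\form{z_0}{[z_1,[z_2,\dots[z_n,y]\dots]]},\qquad z_0,\dots,z_n\in\g_+,$$
vanishes when $z_1,\dots,z_n\in\fa$. By invariance, as a function of any one $z_i$ it has the form $\form{z_i}{w}$ with $w\in V$. If it vanishes for $z_i\in\fa$, then $w\in W=0$, and so it vanishes for all $z_i\in\g_+$. Treating the variables one at a time, we find that every product of $n$ elements of $\g_+$ kills $y$ in $V$.

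For $z\in\g_+$, $w\in V$ and any subspace $\fk\subset\g_+$ normalized by $z$, we have
\begin{equation}\label{Propagate}
\fk\cdot(z\cdot w)\ \subset\ z\cdot(\fk\cdot w)+\fk\cdot w .
\end{equation}
Choose $y'=z_1\cdots z_j\cdot y\ne0$, with $z_i\in\g_+$ root vectors of singular weight and $j\geqslant0$ maximal. Then $y'\in V_0$, and $y'$ is killed by all root vectors in $\g_+$ of singular weight. By (\ref{Propagate}) with $\fk=\fm$, the space $\g_+\cdot y'=\fm\cdot y'$ is finite-dimensional. By (\ref{Propagate}) with $\fk=\g_+$, the space $\g_+\cdot w$ is then finite-dimensional for every $w\in\U(\g_+)\cdot y'$. So, by induction on $i$, the products of $i$ elements of $\g_+$ applied to $y'$ span a finite-dimensional space. This space is zero for $i\geqslant n$. Hence $\U(\g_+)\cdot y'$ is finite-dimensional. \qed

\section{Reducibility Conditions for Particular Families}
In this section we translate the preceding criteria for the examples of Section \ref{OrderedSection}. The order is always arbitrary.

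\subsection{Symmetrizable Kac--Moody algebras}
Let $\g$ be a symmetrizable Kac--Moody algebra, obtained from its rational form by extension of scalars to $\K$. A root $\alpha$ is singular exactly when $\form\lambda\alpha=0$.

Over the complex numbers, Marquis \cite[Theorem A]{Marquis} proved that if $\beta\ne\gamma$ are roots with $\form\beta\gamma<0$, then $[x,y]\ne0$ for all non-zero $x\in\g^\beta$ and $y\in\g^\gamma$. For $x$ in the rational form, the injectivity of $\ad x$ on $\g^\gamma$ does not depend on the field. So, over $\K$,
\begin{equation}\label{MarquisEqn}
[\g^\beta,y]\ne0\qquad\text{if }\ \beta\ne\gamma,\ \ \form\beta\gamma<0,\ \ 0\ne y\in\g^\gamma .
\end{equation}

For a singular root $\alpha>0$, let $B(\alpha)$ be the set of regular roots $\beta>0$ such that $\alpha-\beta$ is a positive root. It is stable under $\beta\mapsto\alpha-\beta$.

\begin{theorem}\label{KM}
$\M(\Lambda)$ is reducible if and only if $B(\alpha)$ is finite for some singular root $\alpha>0$.
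\end{theorem}
\begin{proof}
Suppose that $B(\alpha)$ is finite, and let $0\ne y\in\g^{-\alpha}$. Then $\fm\cdot y=\sum_{\beta\in B(\alpha)}[\g^\beta,y]$ is finite-dimensional. Let $x\in\fm$ be a root vector of weight $\beta$. If $\beta$ is real, $\ad x$ is locally nilpotent. If $\beta$ is imaginary, then $n\beta$ is a regular positive root for every $n\geqslant1$ \cite[Proposition 5.5]{Kac}, and $x^n\cdot y\ne0$ in $V$ forces $n\beta\in B(\alpha)$. In both cases a power of $x$ kills $y$. By Theorem \ref{Invariant}, $\M(\Lambda)$ is reducible.

Conversely, suppose that $\M(\Lambda)$ is reducible, and let $y\in\g^{-\alpha}$ be as in Theorem \ref{Invariant}(b). Then
$$B_0=\{\beta\in B(\alpha)\mid[\g^\beta,y]\ne0\}$$
is finite. We show that $B(\alpha)$ is finite.

Let $\alpha$ be real and $\beta\in B(\alpha)$. Then $\bigoplus_n\g^{\beta+n\alpha}$ is a finite-dimensional module for the copy of $\mathrm{sl}(2)$ attached to $\alpha$. An irreducible summand of largest dimension has all the weights of this module, including $\beta$ and $\beta-\alpha$. So $\beta\in B_0$.

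Let $\alpha$ be imaginary. By \cite[Proposition 5.2]{Kac} there is a base $\Pi$, conjugate up to sign to the standard one under the Weyl group, with $\alpha\in\N\Pi$ and $\form\alpha\pi\leqslant0$ for all $\pi\in\Pi$. This base is unrelated to the chosen order. Supports will be taken with respect to $\Pi$; recall that the support of a root is connected \cite[Lemma 1.6]{Kac}. Put $S=\supp\alpha$ and $J=\{\pi\in\Pi\mid\form\alpha\pi=0\}$.

Only finitely many $\beta$ have both $\beta$ and $\alpha-\beta$ in $\N\Pi$. By symmetry it remains to count the $\beta\in B(\alpha)\cap(-\N\Pi)$. These satisfy $\form\alpha\beta\geqslant0$. If $\form\alpha\beta>0$, then $\beta\in B_0$ by (\ref{MarquisEqn}) with $\gamma=-\alpha$; note that $\beta\ne-\alpha$, since $\beta>0>-\alpha$. If $\form\alpha\beta=0$, then $\supp\beta\subset J$. The support $S\cup\supp\beta$ of the root $\alpha-\beta$ is connected, and no vertex outside $S$ that is joined to $S$ lies in $J$. Hence $\supp\beta\subset S\cap J$. There are two cases.

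If $S\subset J$, then $S$ is of affine type and $\alpha$ is a multiple of its basic imaginary root \cite[Theorem 4.3]{Kac}. The roots supported on $S$ fall into finitely many classes modulo $\Z\alpha$ \cite[Proposition 6.3]{Kac}. Each class contains at most one $\beta$ with $0<\beta<\alpha$.

If $S\not\subset J$, let $T$ be a connected component of $S\cap J$, and let $\alpha_T$ be the part of $\alpha$ supported on $T$. For $\pi\in T$ we have $\form{\alpha_T}{\pi}=-\form{\alpha-\alpha_T}{\pi}\geqslant0$. The inequality is strict for some $\pi$, because $S$ is connected and $T\ne S$. By \cite[Theorem 4.3]{Kac}, $T$ is of finite type. So only finitely many roots are supported on $S\cap J$.
\end{proof}

\subsection{Affine Kac--Moody algebras}
Let $\g$ be affine, twisted or untwisted, with canonical central element $c$. Choose the sign of the basic imaginary root $\delta$ so that $\delta>0$, and put
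$$\Delta_0=\{\alpha\in\Delta\mid -n\delta<\alpha<n\delta\text{ for some }n\geqslant1\}.$$

\begin{corollary}\label{Affine}
$\M(\Lambda)$ is reducible if and only if $\form\lambda\alpha=0$ for some $\alpha\in\Delta_0$. For an imaginary order, $\M(\Lambda)$ is reducible if and only if $\Lambda(c\otimes t^N)=0$.
\end{corollary}
\begin{proof}
The set $\Delta$ is finite modulo $\Z\delta$. So if $0<\alpha\in\Delta_0$, only finitely many roots lie between $0$ and $\alpha$. If such an $\alpha$ is singular, Theorem \ref{KM} gives reducibility.

Suppose that no root in $\Delta_0$ is singular. Then $\delta$ is regular. A singular root $\alpha>0$ is real and exceeds every multiple of $\delta$. By \cite[Proposition 6.3]{Kac}, $\alpha-n\delta$ is a root for infinitely many $n\geqslant1$, so $B(\alpha)$ is infinite. Hence $\M(\Lambda)$ is irreducible.

For an imaginary order, $\Delta_0$ consists of the non-zero multiples of $\delta$, and $\bh(\delta)$ is a non-zero multiple of $c$.
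\end{proof}

\subsection{Infinite matrices}
Let $\g=\mathrm{gl}(\Omega)$ be as in Example \ref{glExample}, and put $\lambda_i=\Lambda(E_{ii}\otimes t^N)$.

\begin{corollary}
$\M(\Lambda)$ is reducible if and only if there are $i<j$ such that $\lambda_i=\lambda_j$, and $\lambda_k=\lambda_i$ for all but finitely many $k$ with $i<k<j$.
\end{corollary}
\begin{proof}
All root vectors are $\ad$-nilpotent. If $i<j$ and $\lambda_i=\lambda_j$, then $\fm\cdot E_{ji}$ is spanned by the $E_{ki}$ and $E_{jk}$ with $i<k<j$ and $\lambda_k\ne\lambda_i$. Now use Theorem \ref{Invariant}(b).
\end{proof}

\subsection{Generalized Virasoro algebras}
Let $\g$ be as in Example \ref{VirExample}. For $N=1$, the next statement should be compared with \cite[Theorem 4.1]{Xu}.

\begin{corollary}
$\M(\Lambda)$ is reducible if and only if either $\lambda=0$, or $\Gamma$ has a least positive element $a$ and
$$24\,\lambda(L_0)+(n^2a^2-1)\,\lambda(c)=0$$
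for some integer $n\geqslant1$.
\end{corollary}
\begin{proof}
If $\lambda=0$, then $V_0=V$ and Proposition \ref{Sufficient} applies. Let $\lambda\ne0$. A root $m$ is singular if and only if $24\lambda(L_0)+(m^2-1)\lambda(c)=0$, so at most one positive root is singular. Thus part 2 of Theorem \ref{TwoCases} applies. For $m>0$, the module $\U(\g_+)\cdot L_{-m}$ has basis $\{L_{-k}\mid0<k\leqslant m\}$. It is finite-dimensional exactly when $\Gamma$ has a least positive element and $m$ is a multiple of it.
\end{proof}

\appendix
\section{A Reducible Verma Module for which (F) Fails}\label{Counter}
We show that in Theorem \ref{Invariant} the invariant form cannot be replaced by a non-degenerate pairing.

\begin{propn}
There is a non-degenerately paired Lie algebra with an ordered decomposition, with $\Q=\Z^2$, two-dimensional root spaces and an anti-involution fixing $\h$ pointwise, and there is a $\lambda$, such that $\M(\Lambda)$ is reducible but (F) fails.
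\end{propn}
\begin{proof}
Order $\Z^2$ lexicographically. All indices run over $\N$, and all brackets and actions not listed are zero. Introduce symbols with the following weights, together with $c,c'$ of weight zero:
$$\begin{array}{cccccccc}
T&a&U_i&u_i&Z_i&z_i&p_i&q_i\\
(0,1)&(0,-1)&(2,-i)&(-2,i)&(4,-i)&(-4,i)&(-1,-i)&(3,-i).
\end{array}$$
Let $\fn$ be the Lie algebra with basis $T,U_i,Z_i$ and brackets $[T,U_i]=-iU_{i-1}$ and $[T,Z_i]=-iZ_{i-1}$. Let $E$ have basis $c,c',a,u_i,z_i$, and let $H$ have basis $p_i,q_i$. A direct check shows that they are graded $\fn$-modules under
\begin{gather*}
Ta=c,\qquad Tu_i=(i+1)u_{i+1},\qquad Tz_i=(i+1)z_{i+1},\\
U_iu_i=c,\qquad U_jz_i=u_{i-j}\ \ (i\geqslant j),\qquad Z_iz_i=c',\\
Tp_i=-ip_{i-1},\qquad Tq_i=-iq_{i-1},\qquad Z_jp_i=q_{i+j}.
\end{gather*}
Let $H^\vee$ be the graded dual of $H$. Make $E\oplus H\oplus H^\vee$ a Lie algebra by setting $[w,\theta]=\theta(w)c$ for $w\in H$ and $\theta\in H^\vee$. Then $\fn$ acts on it by derivations; let $\fe$ be the semidirect product. For each non-zero weight $\alpha$ of $\fe$, the spaces $\fe^{\pm\alpha}$ are one-dimensional. Their bracket is $\K c'$ if $\alpha=\pm(4,-i)$, and $\K c$ otherwise.

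Let $\omega(\fe)$ be a copy of $\fe$ with all weights negated and with bracket $[\omega x,\omega y]=\omega[y,x]$. In the direct sum $\fe\oplus\omega(\fe)$, identify $\omega c$ with $c$ and $\omega c'$ with $c'$. Adjoin the two commuting degree derivations $d_1,d_2$, and call the result $\g$. Put $\h_0=\h=\langle c,c',d_1,d_2\rangle$. Then $\omega$ extends to an anti-involution of $\g$ that fixes $\h$ pointwise. The root spaces are $\fe^\alpha\oplus\omega(\fe^{-\alpha})$, and $\g$ is non-degenerately paired, with $\bh(\alpha)$ equal to $c'$ or $c$ as above.

Take $\lambda(c)=1$ and $\lambda(c')=0$. The weight vectors of $V_0$ are the $y=\mu z_j+\nu\,\omega Z_j$ with $\mu,\nu\in\K$. For all $i$,
$$T^iU_j\cdot y=i!\,\mu\,u_i,\qquad(\omega p_i)\cdot y=\nu\,\omega q_{i+j}.$$
The elements $T,U_j,\omega p_i$ lie in $\g_+$, and the $u_i$ and $\omega q_i$ are linearly independent in $V/V_0$. So (F) fails.

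On the other hand, put $P_i=z_i-\frac12\sum_{j=0}^iu_ju_{i-j}\in R$. Then
$$D_TP_i=(i+1)P_{i+1},\qquad D_{U_j}P_i=0,\qquad D_{Z_j}P_i=0 .$$
The remaining basis vectors of $\g_+$ lie in $H$, $H^\vee$ or $\omega(\fe)$, and commute with all $u_i$ and $z_i$. So the $P_i$ span a $\g_+$-stable subspace of $\ker\eps$. By Lemma \ref{Ideal}, $I\ne0$, and $\M(\Lambda)$ is reducible by Theorem \ref{General}.
\end{proof}

\end{document}
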